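\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IFL}{\Delta^s_\infty}
\newcommand{\R}{\mathbb R}
\newcommand{\Sub}{\mathcal S^-}
\newcommand{\Super}{\mathcal S^+}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[A Two-Point Inequality]{A Two-Point Inequality for the Infinity Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bjorland, Caffarelli and Figalli proved that the Dirichlet problem for the infinity fractional Laplacian in a curved strip, with data $0$ on one side and $1$ on the other, has a unique solution, and that this solution is H\"older continuous with exponent $2s-1$. We give a short, self-contained proof. It rests on one inequality between a subsolution and a supersolution evaluated at two different points, which we obtain by doubling variables against a function with no critical points. Comparison, regularity and strict monotonicity are special cases of this inequality. It also improves the H\"older exponent to the optimal value $s$.
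\end{abstract}
\maketitle

\section{Introduction}
In the tug-of-war game of Peres, Schramm, Sheffield and Wilson \cite{PSSW}, a coin decides which of two players moves a token, and the value of the game for small steps is governed by the infinity Laplacian. Bjorland, Caffarelli and Figalli \cite{BCF} let a stable L\'evy process decide both who moves and how far. This led them to an operator that acts as a one-dimensional fractional Laplacian along the gradient.

Fix $s\in(\frac12,1)$. For $f:\R\to\R$, $\phi:\R^N\to\R$ and a unit vector $v$, write
\[
I[f]=\int_0^\infty\frac{f(\eta)+f(-\eta)-2f(0)}{\eta^{1+2s}}\,d\eta,
\qquad I_v\phi(x)=I\bigl[\eta\mapsto\phi(x+\eta v)\bigr].
\]
We say that $\phi\in C^{1,1}(x)$ if $\phi(y)=\phi(x)+p\cdot(y-x)+O(|y-x|^2)$ as $y\to x$ for some vector $p$, which we denote by $\nabla\phi(x)$.

\begin{definition}\label{def:operator}
The infinity fractional Laplacian of $\phi\in C^{1,1}(x)$ at $x$ is given as follows.
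\begin{itemize}
\item If $\nabla\phi(x)\neq0$ and $v=\nabla\phi(x)/|\nabla\phi(x)|$, then $\IFL\phi(x)=I_v\phi(x)$.
\item If $\nabla\phi(x)=0$, then
\[
\IFL\phi(x)=\sup_{|v|=1}\int_0^\infty\frac{\phi(x+\eta v)-\phi(x)}{\eta^{1+2s}}\,d\eta
+\inf_{|v|=1}\int_0^\infty\frac{\phi(x-\eta v)-\phi(x)}{\eta^{1+2s}}\,d\eta.
\]
\end{itemize}
\end{definition}

We are concerned with the main theorem of \cite{BCF} on the Dirichlet problem, \cite[Theorem 4.1]{BCF}. It states that the equation $\IFL u=0$ in a strip between two $C^{1,1}$ graphs, with data $0$ on one side and $1$ on the other, is uniquely solved by the supremum $U$ of its subsolutions. It also states that $U\in C^{0,2s-1}(\R^N)$, with H\"older quotients that vanish at small scales inside the strip. We prove all of this in Theorem \ref{thm:main}. The double obstacle problem of \cite[Section 5]{BCF} is a separate result and is not treated here.

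The difficulty is that $\IFL$ is discontinuous where the gradient vanishes, so limits of subsolutions need not be subsolutions. In \cite{BCF} this is overcome by showing that $U$ is strictly monotone. That proof builds up the properties of $U$ one at a time. Comparison on bounded sets is proved with sup-convolutions. H\"older continuity comes from cusps, and is refined through a Liouville theorem and a blow-up. Two generations of barriers and two translation arguments give the monotonicity. Uniqueness needs a second comparison principle, proved by compactness of translates.

We start instead from an arbitrary subsolution $u$ and supersolution $w$, both merely semicontinuous, and prove that in the strip
\begin{equation}\label{eq:intro}
u(x)-w(y)\le F\bigl(x_1-y_1+L|\hat x-\hat y|\bigr),\qquad
F(t)=\begin{cases}At^s&\text{if }t\ge0,\\ -\beta|t|^{1+s}&\text{if }t\le 0.\end{cases}
\end{equation}
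Here $x=(x_1,\hat x)$, and $A,\beta,L$ are positive constants. The right hand side is strictly increasing in $x_1-y_1$. So when we double variables no zero gradient appears, and the second case of Definition \ref{def:operator} is never used.

The theorem is then read off from \eqref{eq:intro}. Taking $x=y$ gives comparison, hence uniqueness and, by Perron's method, existence. The positive branch of $F$ gives $U\in C^{0,s}(\R^N)$, which contains both regularity statements because $s>2s-1$. The negative branch shows that no test function with zero gradient touches $U$. Apart from Perron's method, the whole proof consists of two explicit barriers and one doubling argument.

Several ingredients are borrowed. From \cite{BCF} we take the use of monotonicity with exponent $1+s$ to exclude zero gradients, and the observation that growth of order $s$ at the boundary pays for this monotonicity \cite[Lemma 4.9]{BCF}. We also take the idea of offsetting the concavity of a barrier by the datum on the far side \cite[Lemma 4.5]{BCF}. Doubling variables against a modulus of continuity is the method of Ishii and Lions \cite{IL}; see \cite{BCI} for non-local equations. The form of Perron's method is Ishii's \cite{Ishii,CIL}. Our first barrier uses Getoor's formula \cite{Getoor,Dyda}. Barriers of this kind, and a simple comparison principle, appear in the work of Birindelli, Galise and Schiera \cite{BGS} on extremal operators with one-dimensional fractional diffusion. The contribution of this note is the inequality \eqref{eq:intro} and the reduction of the theorem to it. Later work on $\IFL$ concerns asymptotic expansions \cite{DEL}, the evolution problem \cite{DEJV} and the dynamic programming principle \cite{DRR}. We know of no other proof of the theorem.

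Section \ref{sec:visc} recalls the notion of solution and records two elementary facts about it. Section \ref{sec:strip} contains the theorem and its proof. The Appendix proves the one-dimensional formula used for the barriers.

\section{Viscosity Definitions and Stability}\label{sec:visc}
We write $\vee$ and $\wedge$ for maximum and minimum, $t_\pm=(\pm t)\vee0$, and $\jp x=(1+|x|^2)^{1/2}$. The following definition is that of \cite{BCF}.

\begin{definition}\label{def:visc}
Let $\Omega\subset\R^N$ be open. An upper [resp.\ lower] semicontinuous function $u:\R^N\to\R$ is a subsolution [resp.\ supersolution] in $\Omega$ if the following holds. Suppose that $x\in\Omega$, that $\phi\in C^{1,1}(x)\cap C(\overline B_r(x))$, that $\phi(x)=u(x)$, and that $\phi>u$ [resp.\ $\phi<u$] in $B_r(x)\setminus\{x\}$. Let $\tilde u$ equal $\phi$ in $B_r(x)$ and $u$ elsewhere. Then $\IFL\tilde u(x)\ge0$ [resp.\ $\le0$].

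A solution is a function which is both a subsolution and a supersolution. We add the words ``at non-zero gradient points'' if only test functions with $\nabla\phi(x)\ne0$ are considered.
\end{definition}

We call $p$ an \emph{upper slope} of $u$ at $x$ if there is $K>0$ with
\begin{equation}\label{eq:slope}
u(y)\le u(x)+p\cdot(y-x)+K|y-x|^2
\end{equation}
for $y$ near $x$. Lower slopes are defined with the opposite inequality and $-K$ in place of $K$. If $u$ is bounded above, then \eqref{eq:slope} holds for all $y$ after increasing $K$. In that case $u(x+\eta v)+u(x-\eta v)-2u(x)\le C(\eta^2\wedge1)$, so $I_vu(x)\in[-\infty,\infty)$ is well defined. We will constantly use that $I[f]\le I[g]$ whenever $f-f(0)\le g-g(0)$.

As in \cite[Lemma 3.3]{CS}, the operator can be evaluated on $u$ itself.

\begin{lemma}\label{lem:pointwise}
Let $u$ be upper semicontinuous and bounded above. Then $u$ is a subsolution at non-zero gradient points if and only if $I_{p/|p|}u(x)\ge0$ for every $x\in\Omega$ and every upper slope $p\ne0$ of $u$ at $x$. The symmetric statement holds for supersolutions.
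\end{lemma}
\begin{proof}
The condition is sufficient because the gradient of a test function is an upper slope, and $\tilde u\ge u$ with equality at $x$. Conversely, take as test function the right hand side of \eqref{eq:slope}, with $K+1$ in place of $K$. As $r\downarrow0$ the functions $\tilde u$ decrease to $u$, and monotone convergence gives $I_{p/|p|}u(x)\ge0$.
\end{proof}

The next lemma serves for both halves of Perron's method.

\begin{lemma}\label{lem:fatou}
Let $u$ be upper semicontinuous and bounded above, with an upper slope at $x$. Let $u_n\le u$ be upper semicontinuous or lower semicontinuous, and let $\phi$ be a quadratic polynomial such that $u_n-\phi$ has a global maximum at $x_n$. If $x_n\to x$, $u_n(x_n)\to u(x)$ and $v_n\to v$, then
\[
\limsup_{n\to\infty}I_{v_n}u_n(x_n)\le I_vu(x).
\]
\end{lemma}
\begin{proof}
The quantities $u_n(x_n+\eta v_n)+u_n(x_n-\eta v_n)-2u_n(x_n)$ are at most $C(\eta^2\wedge1)$, with $C$ independent of $n$. For each $\eta$ their upper limit is at most $u(x+\eta v)+u(x-\eta v)-2u(x)$. Apply Fatou's lemma.
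\end{proof}

\section{The Dirichlet Problem in a Strip}\label{sec:strip}
Let $\Gamma_1,\Gamma_2:\R^{N-1}\to\R$ have bounded first and second derivatives, and assume that
\[
0\le\Gamma_1,\qquad \Gamma_1+m\le\Gamma_2\le M
\]
for some constants $M>m>0$. Set
\[
d_0(x)=x_1-\Gamma_1(\hat x),\qquad d_1(x)=\Gamma_2(\hat x)-x_1,\qquad E_i=\{d_i\le0\}.
\]
The strip is $\Omega=\R^N\setminus(E_0\cup E_1)$, and the problem is
\begin{equation}\label{eq:D}
\IFL u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }E_0,\qquad u=1\ \text{ on }E_1.
\end{equation}
Let $\mathcal F$ be the family of subsolutions in $\Omega$ such that $u\le0$ on $E_0$ and $u\le1$ on $\R^N$. Let $U=\sup_{u\in\mathcal F}u$.

\begin{theorem}\label{thm:main}
The function $U$ solves \eqref{eq:D} in the sense of Definition \ref{def:visc}, and it is the only bounded solution. Moreover $U\in C^{0,s}(\R^N)$. In particular $U\in C^{0,2s-1}(\R^N)$ and
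\begin{equation}\label{eq:little}
\lim_{\delta\to0}\ \sup_{0<|x-y|\le\delta}\frac{|U(x)-U(y)|}{|x-y|^{2s-1}}=0.
\end{equation}
\end{theorem}

The local version of \eqref{eq:little} is the property called $C^{0,2s-1}_{0,\rm loc}(\Omega)$ in \cite{BCF}. The comparison principle behind uniqueness in \cite{BCF} is for functions in $C^{0,2s-1}(\R^N)$, and solutions in that space are bounded. Remark \ref{rem:growth} extends uniqueness to solutions of polynomial growth.

We work in two classes that ignore zero gradients. Let $\Sub$ consist of the subsolutions at non-zero gradient points in $\Omega$ which are bounded above and satisfy $u\le i$ on $E_i$, for $i=0,1$. Let $\Super$ consist of the supersolutions at non-zero gradient points in $\Omega$ which are bounded below and satisfy $w\ge i$ on $E_i$. We always test membership through Lemma \ref{lem:pointwise}. Note that $\mathcal F\subset\Sub$.

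Fix $L\ge1$ such that $|\nabla\Gamma_1|,|\nabla\Gamma_2|\le L$ and both gradients are $L$-Lipschitz. Then
\begin{equation}\label{eq:taylor}
1\le|\nabla d_i|\le2L,\qquad |d_i(y)-d_i(x)-\nabla d_i(x)\cdot(y-x)|\le L|y-x|^2.
\end{equation}
Call a vector $p$ \emph{steep} if $p_1>0$ and $|\hat p|\le2Lp_1$, and put $R=3LM$. A steep unit vector $v$ has $v_1\ge1/(3L)$, so
\begin{equation}\label{eq:cross}
d_1(x+\eta v)<0\quad\text{and}\quad d_0(x-\eta v)<0\qquad\text{for }x\in\Omega,\ \eta\ge R.
\end{equation}

\subsection{Barriers}
Both barriers come from the following classical formula, which is proved in the Appendix. For $a>0$, $b\in\R$ and $K\ge0$,
\begin{equation}\label{eq:getoor}
I\bigl[(a+b\eta-K\eta^2)_+^s\bigr]=-C_sK^s,
\end{equation}
where $C_s>0$ depends only on $s$.

\begin{lemma}\label{lem:barriers}
There are $c,A>0$, depending only on $s,m,M,L$, such that all $u\in\Sub$ and $w\in\Super$ satisfy, on $\R^N$,
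\begin{align}
w&\ge c\,(d_0\wedge M)_+^s, & u&\le1-c\,(d_1\wedge M)_+^s,\label{eq:hopf}\\
u&\le A\,(d_0)_+^s, & w&\ge1-A\,(d_1)_+^s.\label{eq:decay}
\end{align}
Moreover, for each $\xi\in E_1$ there is a continuous $u_\xi\in\Sub$ with $u_\xi\ge0$ and $u_\xi(\xi)=1$.
\end{lemma}
\begin{proof}
The map $u(x)\mapsto1-u(M-x_1,\hat x)$ takes the problem to one with the same $m,M,L$. It exchanges $\Sub$ with $\Super$, and $d_0$ with $d_1$. So it is enough to prove the inequalities in the left column, and to find for each $\xi\in E_0$ a continuous $W\in\Super$ with $W\le1$ and $W(\xi)=0$.

\smallskip\noindent{\bf The lower barrier.}
Let $\psi=1$ on $E_1$ and $\psi=c\,(d_0)_+^s$ elsewhere, where $c(M+L)^s\le\frac12$. This function is upper semicontinuous. Let $x\in\Omega$ and let $v$ be a steep unit vector. By \eqref{eq:taylor},
\[
d_0(x+\eta v)\ge P(\eta):=d_0(x)+\eta\,\nabla d_0(x)\cdot v-L\eta^2,\qquad P\le M+L.
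\]
Together with \eqref{eq:cross} this gives $\psi(x+\eta v)\ge cP(\eta)_+^s+\frac12\one_{\{\eta\ge R\}}$ for all $\eta$, with equality at $\eta=0$. By \eqref{eq:getoor}, for $c$ small,
\[
I_v\psi(x)\ge-cC_sL^s+\frac{R^{-2s}}{4s}\ge\frac{R^{-2s}}{8s}.
\]
Suppose that $w<\psi$ somewhere. For small $\delta>0$, the function $w-\psi+\delta\jp\cdot$ has a negative minimum, at a point $x$ which must lie in $\Omega$. Then
\[
p=cs\,d_0(x)^{s-1}\bigl(1,-\nabla\Gamma_1(\hat x)\bigr)-\delta\nabla\jp x
\]
is a lower slope of $w$ at $x$. Since $d_0(x)^{s-1}\ge M^{s-1}$, it is steep once $\delta$ is small. The second differences of $\jp\cdot$ are at most $\eta^2\wedge2\eta$, and $2s>1$, so $I_v\jp\cdot\le C$. With $v=p/|p|$ we get
\[
0\ge I_vw(x)\ge I_v\psi(x)-C\delta>0
\]
for $\delta$ small, a contradiction. Hence $w\ge\psi$. This proves \eqref{eq:hopf}, and in particular $w\ge0$ and $u\le1$.

\smallskip\noindent{\bf The upper barrier.}
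Let $r=(1\wedge m)/(2L)$ and $\xi\in E_0$. By \eqref{eq:taylor}, $E_0$ contains the set $\{y:\nabla d_0(\xi)\cdot(y-\xi)+L|y-\xi|^2\le0\}$, which is a closed ball of radius at least $r$ containing $\xi$. So $\xi\in\overline B_r(z)\subset E_0$ for some $z$. Since $d_1\ge m$ on $E_0$, the ball $B_{2r}(z)$ does not meet $E_1$. Define
\[
W(x)=1\wedge\Bigl(\frac{|x-z|}{r}-1\Bigr)_+^s.
\]
Suppose that $|x-z|=r+t$ with $0<t<r$. The direction of $\nabla W(x)\ne0$ is $v=(x-z)/|x-z|$, and
\[
W(x+\eta v)\le\Bigl(\frac{t+\eta}{r}\Bigr)_+^s-\Bigl(\frac{\eta^s}{r^s}-1\Bigr)\one_{\{\eta>r\}}+\one_{\{\eta<-2r\}},
\]
with equality at $\eta=0$. By \eqref{eq:getoor} with $K=0$,
\begin{equation}\label{eq:W}
I_vW(x)\le0-\frac{r^{-2s}}{2s}+\frac{(2r)^{-2s}}{2s}<0.
\end{equation}
At all other points of $\Omega$ the function $W$ attains its maximum $1$, so $I_vW\le0$ there for every $v$. Thus $W\in\Super$.

We have $u\le W$ on $E_0$ and outside $B_{2r}(z)$. If $u-W$ were positive somewhere, it would attain its maximum at some $x\in\Omega$ with $r<|x-z|<2r$. Then $0\le I_vu(x)\le I_vW(x)$, contradicting \eqref{eq:W}. Hence $u(x)\le W(x)\le(|x-\xi|/r)^s$ for every $x$. Taking $\xi=x-d_0(x)_+e_1$ gives \eqref{eq:decay} with $A=r^{-s}$.
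\end{proof}

\subsection{The Two-Point Inequality}
Set
\[
\rho(z)=z_1+L|\hat z|,\qquad d(x,y)=d_0(x)\wedge d_1(y).
\]
Since $\Gamma_1$ and $\Gamma_2$ are $L$-Lipschitz,
\begin{equation}\label{eq:rho}
d_0(x)-d_0(y)\le\rho(x-y),\qquad d_1(y)-d_1(x)\le\rho(x-y).
\end{equation}
Also, $\rho(x-y)\ge x_1-y_1\ge-M$ when $d(x,y)\ge0$. Choose $\lambda\in(0,\frac12]$ with $A\lambda^s+2\lambda\le c\,2^{-s}$, and define
\[
\beta=\frac{s\lambda^2}{2LR},\qquad F(t)=A\,t_+^s-\beta\,t_-^{1+s}.
\]
Note that $\beta M\le\lambda$.

\begin{proposition}\label{prop:two}
If $u\in\Sub$ and $w\in\Super$, then
\begin{equation}\label{eq:two}
u(x)-w(y)\le F\bigl(\rho(x-y)\bigr)\qquad\text{whenever }d(x,y)\ge0.
\end{equation}
\end{proposition}

The idea is to take a pair where \eqref{eq:two} fails the most, and to slide both points along the gradient. Say that $\rho(x-y)=-h<0$. As long as $d\ge0$, the difference $u-w$ essentially cannot rise. Where $d<0$ it rises by at most $\beta h^{1+s}$. Just before $d$ vanishes, it drops by an amount of order $h^s$ on an interval with length of order $h$. For our small $\beta$ the drop outweighs the rise.

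\begin{proof}
{\bf Step 1: pairs near the boundary.}
Since $u\le1$ and $w\ge0$, the exterior conditions give
\begin{equation}\label{eq:outside}
u(x)-w(y)\le0\qquad\text{if }d(x,y)\le0.
\end{equation}
Next, for $0<h\le M$,
\begin{equation}\label{eq:layer}
u(x)-w(y)\le-2\lambda h^s\qquad\text{if }|d(x,y)|\le\lambda h\text{ and }\rho(x-y)\le-h.
\end{equation}
Indeed, by \eqref{eq:rho}, either $|d_0(x)|\le\lambda h$ and $d_0(y)\ge h/2$, or $|d_1(y)|\le\lambda h$ and $d_1(x)\ge h/2$. In both cases Lemma \ref{lem:barriers} gives $u(x)-w(y)\le A(\lambda h)^s-c(h/2)^s\le-2\lambda h^s$.

It follows that \eqref{eq:two} holds unless both $x$ and $y$ lie in $\Omega$. If $d(x,y)=0$, use \eqref{eq:outside} when $\rho(x-y)\ge0$, and \eqref{eq:layer} with $h=-\rho(x-y)$ otherwise. If $d(x,y)>0$ and $y\in E_0$, then $0<d_0(x)\le\rho(x-y)$, and $u(x)-w(y)\le A\,d_0(x)^s$ by \eqref{eq:decay}. If $d(x,y)>0$ and $x\in E_1$, the same holds with $d_1(y)$ in place of $d_0(x)$.

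\smallskip\noindent{\bf Step 2: doubling variables.}
Suppose that \eqref{eq:two} fails at some pair. Let
\[
\omega(z)=\int F\bigl(\rho(z+\zeta)\bigr)\chi(\zeta)\,d\zeta,
\]
where $\chi$ is a smooth probability density supported in $\{\zeta_1\ge L|\hat\zeta|\}$. We take its support so close to the origin that $u(x)-w(y)>\omega(x-y)$ at that pair. The function $\omega$ is smooth. Since $\rho(z+\zeta)\ge\rho(z)$ on the support of $\chi$, and $F'>0$ away from $0$, we have
\begin{equation}\label{eq:omega}
\omega\ge F\circ\rho,\qquad \partial_1\omega>0,\qquad|\nabla_{\hat z}\,\omega|\le L\,\partial_1\omega.
\end{equation}
There is $\sigma>0$ such that, for all small $\delta>0$, the supremum of
\[
\Phi(x,y)=u(x)-w(y)-\omega(x-y)-\delta\jp x
\]
over $\{d\ge0\}$ is at least $2\sigma$. From now on $\omega$ and $\sigma$ are fixed, $\delta$ is as small as needed, and the constants in $O(\delta)$ do not depend on $\delta$.

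Where $d\ge0$ and $\Phi\ge0$, the difference $x-y$ lies in the compact set $Z=\{z:z_1\ge-M,\ F(\rho(z))\le1\}$, and $\delta\jp x\le1-F(-M)$. So the supremum is attained at some pair $(x,y)$. By Step 1 and \eqref{eq:omega}, both points lie in $\Omega$. Put $z=x-y$.

The vector $\nabla\omega(z)+\delta\nabla\jp x$ is an upper slope of $u$ at $x$, and $\nabla\omega(z)$ is a lower slope of $w$ at $y$. Since $\min_Z\partial_1\omega>0$, both are steep, and their directions $v$ and $v'$ satisfy $|v-v'|=O(\delta)$. By Lemma \ref{lem:pointwise}, the function
\[
D(\eta)=u(x+\eta v)-w(y+\eta v')
\]
satisfies $I[D]=I_vu(x)-I_{v'}w(y)\ge0$.

\smallskip\noindent{\bf Step 3: sliding the pair.}
We show that $I[D]<0$. Let
\[
h=\min_{|\eta|\le R}\rho\bigl(z+\eta(v-v')\bigr)_-\in[0,M].
\]
Then $\rho(z)\ge-h-O(\delta)$, so
\begin{equation}\label{eq:D0}
D(0)\ge2\sigma+F(\rho(z))\ge\sigma-\beta h^{1+s}.
\end{equation}
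Define
\[
g(\eta)=\begin{cases}
\omega\bigl(z+\eta(v-v')\bigr)-\omega(z)+\delta\jp{x+\eta v}-\delta\jp x&\text{if }|\eta|<R,\\
-\sigma&\text{if }|\eta|\ge R.
\end{cases}
\]
We have $g(0)=0$, and both $g$ and $g''$ are $O(\delta)$ on $(-R,R)$. Therefore
\[
g\ge-\sigma,\qquad I[g]=O(\delta)-\frac{\sigma}{sR^{2s}}<0.
\]

The function $\ell(\eta)=d(x+\eta v,y+\eta v')$ is $2L$-Lipschitz and positive at $0$. By \eqref{eq:cross} it is negative for $|\eta|\ge R$. Let $\eta_0$ be a zero of $\ell$ closest to the origin, and let $t=|\eta_0|<R$. Let $J\subset(-R,R)$ be the closed interval of length $\lambda h/(2L)$ which starts at $\eta_0$ and extends towards the origin. We have three estimates.
\begin{itemize}
\item If $\ell(\eta)\ge0$, then $|\eta|<R$, and the maximality of $\Phi(x,y)$ gives
\[
D(\eta)-D(0)\le g(\eta).
\]
\item If $\ell(\eta)<0$, then $|\eta|>t$, and \eqref{eq:outside} and \eqref{eq:D0} give
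\[
D(\eta)-D(0)\le\beta h^{1+s}-\sigma\le g(\eta)+\beta h^{1+s}.
\]
\item If $\eta\in J$, then $|\ell(\eta)|\le\lambda h$. So $D(\eta)\le-2\lambda h^s$, by \eqref{eq:layer} if $h>0$ and by \eqref{eq:outside} if $h=0$. Since $\beta h\le\lambda$, \eqref{eq:D0} gives
\[
D(\eta)-D(0)\le-\lambda h^s-\sigma\le g(\eta)-\lambda h^s.
\]
In particular $0\notin J$, so $J\subset[-t,t]$.
\end{itemize}
Thus $D-D(0)\le g+\beta h^{1+s}\one_{\{|\eta|>t\}}-\lambda h^s\one_J$, and both sides vanish at $0$. Using $t<R$ and the choice of $\beta$, we obtain
\[
I[D]\le I[g]+\frac{h^{1+s}}{t^{2s}}\Bigl(\frac\beta s-\frac{\lambda^2}{2Lt}\Bigr)\le I[g]<0.
\]
This contradicts Step 2.
\end{proof}

\subsection{Existence, Uniqueness and Regularity}
Let $V=\sup_{u\in\Sub}u$, and let $V^*$ and $V_*$ be its upper and lower semicontinuous envelopes. The next lemma is the usual Perron argument. It meets no obstacle, because our classes impose nothing at zero gradients.

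\begin{lemma}\label{lem:perron}
We have $V^*\in\Sub$ and $V_*\in\Super$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:barriers}, $0\le u_\xi\le V\le1\wedge A(d_0)_+^s$ for every $\xi\in E_1$. The outer functions are continuous, so both envelopes are bounded and equal $i$ on $E_i$.

Let $p\ne0$ be an upper slope of $V^*$ at $x\in\Omega$. Choose a quadratic polynomial $\phi$ with $\phi(x)=V^*(x)$, $\nabla\phi(x)=p$, and $V^*\le\phi-|\cdot-x|^2$ on $\R^N$. Take $u_n\in\Sub$ and $y_n\to x$ with $u_n(y_n)\to V^*(x)$, and let $x_n$ maximize $u_n-\phi$. Since
\[
u_n(y_n)-\phi(y_n)\le u_n(x_n)-\phi(x_n)\le-|x_n-x|^2,
\]
we have $x_n\to x$ and $u_n(x_n)\to V^*(x)$. For large $n$ the upper slope $\nabla\phi(x_n)$ is non-zero, and its direction $v_n$ satisfies $I_{v_n}u_n(x_n)\ge0$. Lemma \ref{lem:fatou} gives $I_{p/|p|}V^*(x)\ge0$. So $V^*\in\Sub$.

Now let $p\ne0$ be a lower slope of $V_*$ at $x\in\Omega$. Choose a quadratic polynomial $\phi$ with $\phi(x)=V_*(x)$, $\nabla\phi(x)=p$, and $V_*\ge\phi+|\cdot-x|^2$ on $\R^N$. The function $u_n=V^*\vee(\phi+\frac1n)$ is upper semicontinuous and bounded. It equals $V^*$ outside $B_{1/\sqrt n}(x)$, and this ball lies in $\Omega$ for large $n$. However $u_n\notin\Sub$, since otherwise $V\ge\phi+\frac1n$ and so $V_*(x)>\phi(x)$. Hence $u_n$ has an upper slope $p_n\ne0$ at some $x_n\in\Omega$, whose direction $v_n$ satisfies $I_{v_n}u_n(x_n)<0$.

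If $u_n(x_n)=V^*(x_n)$, then $p_n$ would be an upper slope of $V^*$ with $I_{v_n}V^*(x_n)<0$, which we have just excluded. So $x_n\in B_{1/\sqrt n}(x)$, and $u_n-\phi$ attains its minimum $\frac1n$ at $x_n$. It follows that $p_n=\nabla\phi(x_n)\to p$ and $u_n(x_n)\to V_*(x)$. Lemma \ref{lem:fatou}, applied to $-u_n\le-V_*$, gives $I_{p/|p|}V_*(x)\le0$. So $V_*\in\Super$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:two} with $x=y\in\Omega$, together with the exterior conditions, gives
\begin{equation}\label{eq:comparison}
u\le w\ \text{ on }\R^N\qquad\text{for all }u\in\Sub,\ w\in\Super.
\end{equation}
By Lemma \ref{lem:perron} this yields $V^*\le V_*$. So $V$ is continuous, belongs to both classes, and takes the exterior data.

Now take $u=w=V$. By \eqref{eq:two} and \eqref{eq:outside},
\[
V(x)-V(y)\le A\,\rho(x-y)_+^s\le A(2L)^s|x-y|^s\qquad\text{for all }x,y\in\R^N.
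\]
Since $0\le V\le1$ and $s>2s-1$, all the regularity statements hold for $V$. Also, \eqref{eq:two} with $y=x+he_1$ gives
\[
V(x+he_1)-V(x)\ge\beta h^{1+s}\qquad\text{if }h>0\text{ and }x,\,x+he_1\in\Omega.
\]
Suppose that a test function with zero gradient touches $V$ at $x\in\Omega$. If it touches from above, then $V(x+he_1)-V(x)\le O(h^2)$. If it touches from below, then $V(x)-V(x-he_1)\le O(h^2)$. Both are impossible, because $1+s<2$. So every test function has non-zero gradient, and $V$ is a solution in the sense of Definition \ref{def:visc}.

In particular $V\in\mathcal F\subset\Sub$, so $U=V$. Finally, any bounded solution of \eqref{eq:D} lies in $\Sub\cap\Super$, and so equals $U$ by \eqref{eq:comparison}.
\end{proof}

\begin{remark}{\rm
The exponent $s$ cannot be improved, since $U=0$ on $E_0$ and $U\ge c\,d_0^s$ in $\Omega$ by \eqref{eq:hopf}.}
\end{remark}

\begin{remark}\label{rem:growth}{\rm
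A solution $u$ of \eqref{eq:D} with polynomial growth is bounded, and hence equals $U$. To see this, let $H(x)=\exp(\epsilon x_1+\epsilon\jp{\hat x})$ with $0<\epsilon\le1$. If $\kappa=\sup\,(u-1)/H$ is positive, it is attained at some $x\in\Omega$. Then $\kappa\nabla H(x)$ is a steep upper slope of $u$ at $x$. Call its direction $v$. By \eqref{eq:cross}, $u$ is bounded on the line $x+\R v$, so the proof of Lemma \ref{lem:pointwise} gives $I_vu(x)\ge0$. On the other hand $u(x+\eta v)\le1+\kappa H(x+\eta v)\one_{\{|\eta|<R\}}$, with equality at $\eta=0$. Hence
\[
I_vu(x)\le\kappa H(x)\bigl(C\epsilon-s^{-1}R^{-2s}\bigr),
\]
where $C$ depends only on $s$ and $R$. This is negative for small $\epsilon$. So $u\le1$, and by symmetry $u\ge0$.}
\end{remark}

\section{Appendix}
For $K>0$, formula \eqref{eq:getoor} is a rescaling of Getoor's result that $(1-\eta^2)_+^s$ has constant fractional Laplacian on $(-1,1)$ \cite{Getoor,Dyda}. For $K=0$ it says that $\eta_+^s$ is $s$-harmonic on the positive half-line. We include a proof of both cases.

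Let $Q_b(\tau)=a\tau^2+b\tau-K$. The substitution $\tau=1/\eta$ shows that the left hand side of \eqref{eq:getoor} is the limit, as $T\to\infty$, of
\[
G_T(b)=\int_{-T}^T\Bigl(Q_b(\tau)_+^s-a^s|\tau|^{2s}\Bigr)\frac{d\tau}{|\tau|}.
\]
The set $\{Q_b>0\}$ consists of two half-lines, one in $\{\tau>0\}$ and one in $\{\tau<0\}$. The reflection $\tau\mapsto-b/a-\tau$ exchanges them and preserves $Q_b$. On this set $Q_b(\tau)$ is at least $a$ times the squared distance from $\tau$ to the nearer root. Since $2s>1$, the function $Q_b^{s-1}$ is therefore locally integrable there, uniformly in $b$. By Fubini's theorem $G_T$ is absolutely continuous, and for large $T$
\[
G_T'(b)=s\int_{\{Q_b>0\}\cap(-T,T)}Q_b^{s-1}\operatorname{sgn}\tau\,d\tau
=s\int_{T-b/a}^TQ_b^{s-1}\,d\tau=O(T^{2s-2}),
\]
locally uniformly in $b$. So the limit does not depend on $b$. For $b=0$, scaling gives \eqref{eq:getoor} with
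\[
C_s=2\int_0^\infty\frac{1-(1-\eta^2)_+^s}{\eta^{1+2s}}\,d\eta.
\]

\end{document}
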